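\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varepsilon}
\newcommand{\vpi}{\varphi}
\newcommand{\ii}[1]{\,\mathbf{I}\{#1\}}
\newcommand{\av}[1]{\langle#1\rangle}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
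\newcommand{\CE}{C_{\mathrm E}}
\newcommand{\Cl}{C_{\mathrm{lat}}}
\newcommand{\Co}{C_{\mathrm{out}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the best constants in the Berry--Esseen bound\\ for the Student statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest possible error of the normal approximation to the Student statistic, and to the self-normalized sum, of independent zero-mean random variables is determined to the third order in the Lyapunov ratio $L$. Under finite third moments alone, the error is at most $\CE L+C_*L^3+O(L^4)$, where $\CE=0.4097\ldots$ is Esseen's constant and $C_*=0.0091\ldots$. Both coefficients are the best possible. For the Student statistic of an i.i.d.\ sample, the optimal bound $\CE L$ holds with no remainder once $L$ is below an absolute threshold. The best constants at a fixed critical value are also found, for one-sided and two-sided tests.
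\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 62E17, 60E15; secondary 60F05, 62F03.

\noindent\emph{Keywords:} Berry--Esseen bounds, Esseen's constant, Student statistic, self-normalized sum, Beurling's majorant.

\tableofcontents

\section{Summary and discussion}\label{intro}

Let $X_1,\dots,X_n$, $n\ge2$, be independent zero-mean random variables (r.v.'s). Write $\be_p:=\sum_1^n\E|X_i|^p$, suppose that $0<\be_3<\infty$, and put
\[
L:=\frac{\be_3}{\be_2^{3/2}},\qquad S:=\sum_1^nX_i,\qquad V:=\Big(\sum_1^nX_i^2\Big)^{1/2}.
\]
By H\"older's inequality, $L\ge1/\sqrt n$. The self-normalized sum and the Student statistic are
\[
T:=\frac SV\qquad\text{and}\qquad t:=T\sqrt{\frac{n-1}{n-T^2}},
\]
where $T:=0$ if $V=0$, and $t:=\pm\infty$ if $T=\pm\sqrt n$. Denote by $\Phi$ and $\vpi$ the standard normal distribution function and density, and by $F_{n-1}$ Student's distribution function with $n-1$ degrees of freedom. In what follows, $(U,F)$ is any one of the three pairs
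\[
(T,\Phi),\qquad(t,\Phi),\qquad(t,F_{n-1}).
\]
Introduce the numbers
\begin{gather*}
d:=\sqrt{10}-3,\qquad h:=1+\frac3{\sqrt{10}},\\
a_0:=\frac{93-59d}{2160},\qquad a_1:=\frac{4+3d}{24},\qquad a_2:=\frac{1-d}4,
\end{gather*}
so that $a_0=0.03862\ldots$, $a_1=0.18695\ldots$, $a_2=0.20943\ldots$, and let
\[
\CE:=\frac{3+\sqrt{10}}{6\sqrt{2\pi}}=0.4097\ldots,\qquad
C_*:=\frac{h^3}{\sqrt{2\pi}}\Big(\frac{a_1^2}{4a_2}-a_0\Big)=0.0091\ldots.
\]

\begin{theorem}\label{th:nonIID}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:nonIID}
\sup_{z\in\R}|\P(U\le z)-F(z)|\le\CE L+C_*L^3+CL^4.
\end{equation}
For each of the three pairs $(U,F)$, there is a sequence of families $(X_1,\dots,X_n)$ with $L\to0$ along which the left-hand side equals $\CE L+C_*L^3+o(L^3)$. For the pair $(T,\Phi)$ these families can be taken i.i.d.
\end{theorem}

In the usual setting of the $t$-test, only the first term of this bound is needed.

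\begin{theorem}\label{th:IID}
There is an absolute constant $L_0>0$ with the following property. If the $X_i$'s are independent copies of a r.v.\ $X$ with $\E X=0$ and $\E X^2=1$, and $\E|X|^3\le L_0\sqrt n$, then
\begin{equation}\label{eq:IID}
\sup_{z\in\R}|\P(t\le z)-F(z)|\le\frac{3+\sqrt{10}}{6\sqrt{2\pi}}\,\frac{\E|X|^3}{\sqrt n}
\end{equation}
both for $F=\Phi$ and for $F=F_{n-1}$. The constant factor in \eqref{eq:IID} cannot be lowered for any choice of $L_0$.
\end{theorem}

The size of a test depends on the error at a single critical value. The worst case there is described by the functions
\[
\Cl(z):=\frac{3+\sqrt{9+(1+2z^2)^2}}6\,\vpi(z)\qquad\text{and}\qquad
\Co(z):=\sup_{y>0}\frac{J(z,y)}{y^3},
\]
where
\[
J(z,y):=\Phi\big(z\sqrt{1+y^2}-y\big)-\Phi(z)+y\vpi(z).
\]
The first function corresponds to lattice observations, and the second to a rare outlier.

\begin{theorem}\label{th:level}
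There is an absolute constant $C$ such that
\begin{alignat}{2}
|\P(U\le z)-F(z)|&\le\Cl(z)L+CL^2&\quad&\text{if }|z|\le3,\label{eq:one}\\
|\P(|U|\le z)-(2F(z)-1)|&\le2\vpi(z)L+CL^2&&\text{if }0<z\le3.\label{eq:two}
\end{alignat}
At each such $z$ the coefficient of $L$ is the best possible, even for i.i.d.\ $X_i$'s. Moreover, for every $z\in\R$
\begin{equation}\label{eq:allz}
\lim_{\de\downarrow0}\,\sup_{L\le\de}\frac{\P(T\le z)-\Phi(z)}L=\Cl(z)\vee\Co(z),
\end{equation}
where the supremum is over all $n$ and all families $(X_1,\dots,X_n)$ with $L\le\de$. One has $\Co(z)<\Cl(z)$ for $z\le3$, and $\Co(z)>\Cl(z)$ for all large enough $z>0$.
\end{theorem}

For the customary nominal levels, the coefficients of $L$ in \eqref{eq:one} and \eqref{eq:two} are approximately as follows.
\begin{center}
\begin{tabular}{c||c|c}
level&one-sided test&two-sided test\\ \hline\hline
$0.05$&$0.173$&$0.117$\\ \hline
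$0.01$&$0.068$&$0.029$
\end{tabular}
\end{center}

That the error for the Student statistic is $O(L)$ was proved by Bentkus and G\"otze \cite{BG} for i.i.d.\ observations, and by Bentkus, Bloznelis and G\"otze \cite{BBG} in general. Explicit constants were then pursued by Novak \cite{novak05}, Nagaev \cite{nagaev}, Shao \cite{shao} and Pinelis \cite{pin11}. In the setting of Theorem~\ref{th:IID}, Novak's bound for $T$ has the form $(6.4\E|X|^3+2\E|X|)/\sqrt n+o(1/\sqrt n)$; see also \cite{novak20}. Shao's inequality gives $25L$ without the i.i.d.\ condition. In \cite{pin11}, the starting point of the present work, the coefficient of $L$ is brought down to $1.61$, and even to $1.34$, at the cost of additional terms with fourth and sixth moments, possibly truncated.

For a \emph{fixed} nonlattice distribution, the leading term of the error is given by the Edgeworth expansion; see Hall \cite{hall} and Bloznelis and Putter \cite{BP}. Hall and Wang \cite{HW} identified a leading term under weaker moment conditions, and the function $J$ is essentially theirs. These expansions do not determine the worst case, in which the distributions may be lattice and may depend on $i$ and $n$.

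Much more is known for the non-studentized sum $S/\sqrt{\be_2}$. Esseen \cite{esseen} found that $\CE$ is the asymptotically best constant for a fixed distribution. Chistyakov \cite{chist}, solving problems of Kolmogorov and Zolotarev, determined the asymptotically best constants as $L\to0$, and Shevtsova \cite{shev} gave explicit remainders. Schulz \cite{schulz} proved the bound $\CE L$ for binomial laws. Recently, He and Cheng \cite{HC} proved it for all i.i.d.\ summands when $n$ exceeds an absolute threshold. Theorems~\ref{th:nonIID}--\ref{th:level} answer the corresponding questions for the Student statistic. The comparison leads to the following remarks.

\begin{enumerate}
\item To the first order, estimating the variance costs nothing in the worst-case uniform error, although the estimate $V^2$ may itself have infinite variance. There is also no term of order $L^2$.

\item At the third order there is a cost. Since $C_*>0$, the bound $\CE L$ fails for $T$ at arbitrarily small values of $L$, even for i.i.d.\ observations. The extremal $X_i$'s are Esseen's centered Bernoulli r.v.'s with parameter $(1-d)/2$. In Theorem~\ref{th:IID} this excess is removed by the divisor $n-1$, rather than $n$, in the sample variance.

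\item In contrast with \cite{HC}, the condition on $L$ in Theorem~\ref{th:IID} cannot be replaced by a condition on $n$. This is seen from an example of the kind used in \cite{novak05,novak20}. For centered Bernoulli r.v.'s with parameter $1/(2n)$, one has $\P(t=-\infty)\to e^{-1/2}$ and $L\to\sqrt2$, whereas $1/\sqrt{2e}=0.428\ldots>\CE$.

\item By \eqref{eq:allz}, the least favorable distributions change as $z$ grows. Two-point laws are the worst at ordinary significance levels, but far enough in the tail a rare outlier does more harm.

\item The constants $C$ and $L_0$ are not evaluated here. So, for numerical work with a given sample size, the results above do not replace explicit bounds such as those in \cite{shao,pin11}. They identify the limit to which such bounds can be improved as $L\to0$. The best constant over the entire range of $L$ is not determined either.
\end{enumerate}

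The proof has three stages. For bounded summands we use Prawitz's smoothing inequality \cite{prawitz72}, in the equivalent form of Beurling's majorant \cite{vaaler}, and cut the frequencies off exactly at $2\pi/H$, where $H$ is an average span of the summands. The term of order $L^2$ coming from the end of the frequency range is then at most the one lost at the origin, with equality for binomial laws. Next, the nonlinear part of the statistic is shown to be dominated by the deficits in this estimate and in a moment inequality. Finally, the large observations are conditioned upon, and their contribution is computed by a Lindeberg-type argument.

Several further ingredients come from earlier work. Bounding a characteristic function through a convex minorant goes back to Prawitz \cite{prawitz75}. Inequality \eqref{eq:Gamma} is a version of Esseen's moment inequality; cf.\ \cite{esseen,chist,shev}. The linear statistic $S-z(V^2-1)/2$ is used in \cite{novak05,nagaev,pin11}, and zero-mean truncation is used in \cite{pin11}.

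\section{Proofs}\label{proofs}

By scale invariance, we take $\be_2=1$ throughout. Let
\[
\si_i^2:=\E X_i^2,\qquad\eta:=V^2-1,\qquad\De(z):=\P(T\le z)-\Phi(z),\qquad\bar x:=|x|\wedge1.
\]
The constants $C$, and those implied by $O(\cdot)$, may change from line to line. They are absolute, except that they may depend on the number $z_0$ where one has been fixed. A subscript $K$ indicates an additional dependence on $K$.

In Lemmas~\ref{lem:mom}--\ref{lem:nonlin} it is assumed that
\[
|X_i|\le M\quad\text{for all }i,
\]
and $\ka_j$ denotes the $j$th cumulant of $S$. Let $X_i'$ be an independent copy of $X_i$. For a function $g$ of two variables $D$ and $W$, put
\[
\av{g(D,W)}:=\frac12\sum_1^n\E(X_i-X_i')^2\,g\big(|X_i-X_i'|,\,X_i+X_i'\big).
\]
This is the expectation under a probability measure for which $D>0$ and $D+|W|\le2M$. Define
\begin{gather*}
H:=\av D=\frac12\sum_1^n\E|X_i-X_i'|^3,\qquad s:=\av{|D-H|},\qquad\al:=\av{|W-dD|},\\
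c_k:=3+\sqrt{9+k^2},\qquad d_k:=k/c_k\qquad(k\in\R).
\end{gather*}
Thus $d_1=d$, $c_1/(3+d)=h$, and $\Cl(z)=c_k\vpi(z)/6$ for $k=1+2z^2$.

\begin{lemma}\label{lem:mom}
One has $L/2\le H\le2L\le2M$ and
\begin{equation}\label{eq:cum}
\ka_3=\av W,\qquad\ka_4=\tfrac12\av{3W^2-D^2},\qquad\ka_5=\av{3W^3-2D^2W}.
\end{equation}
For all real $k$,
\begin{equation}\label{eq:Gamma}
\Gamma_k:=c_kL-k\ka_3-3H\ge0.
\end{equation}
If $|k|\le4$, then $\av{(W-d_kD)^2}\le4M\Gamma_k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Expanding the right-hand sides in \eqref{eq:cum}, one gets the sums over $i$ of $\E X_i^3$, $\E X_i^4-3\si_i^4$ and $\E X_i^5-10\si_i^2\E X_i^3$, as required.

Next, $2\E|X_i|^3=\E(X_i-X_i')(X_i|X_i|-X_i'|X_i'|)$. Hence $L=\av m$, where $m:=(D^2+W^2)/(2D)$ if $|W|\le D$ and $m:=|W|$ otherwise. Since $d_k^2=1-6/c_k$, for $|W|\le D$ one has
\[
c_km-kW-3D=\frac{c_k}{2D}(W-d_kD)^2.
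\]
For $|W|>D$ the left-hand side is at least $(\sqrt{9+k^2}-|k|)|W|\ge0$. If also $|k|\le4$, this is at least $|W|\ge(W-d_kD)^2/(4M)$. The statements about $\Gamma_k$ follow.

Taking $k=0$ gives $H\le2L$. Jensen's inequality gives $H\ge L/2$, and clearly $L\le M$.
\end{proof}

Let $\psi(v):=1-v+i\big((1-v)\cot\pi v+1/\pi\big)$ for $0<v<1$, and
\[
B(y):=\frac12+\int_0^1\Re\big[\psi(v)e^{-2\pi ivy}\big]\,dv.
\]
Then $2B-1$ is Beurling's function. We use the following property of it, for which see \cite[Section~2]{vaaler}:
\begin{equation}\label{eq:B}
B(y)\ge\ii{y\ge0}\quad\text{for all $y\in\R$, with equality at the integers.}
\end{equation}
The real and imaginary parts of $v\psi(v)$ are smooth on $[0,1]$. Both vanish at $1$, and the real part vanishes at $0$. So, two integrations by parts give
\begin{equation}\label{eq:B'}
|B'(y)|\le C/(1+y^2).
\end{equation}

Introduce also
\begin{align*}
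P_1&:=\frac{\ka_4}8-\frac{5\ka_3^2}{24}-\frac{H\ka_3}4-\frac{H^2}{12},\\
P_0&:=-\frac{\ka_5}{40}+\frac{5\ka_3\ka_4}{48}-\frac{35\ka_3^3}{432}+\frac{H\ka_4}{16}-\frac{5H\ka_3^2}{48}-\frac{H^2\ka_3}{24}.
\end{align*}
If $D\equiv H$ and $W\equiv dH$, then \eqref{eq:cum} yields
\[
P_1=-\frac{7+12d+d^2}{48}H^2,\qquad P_0=-\frac{135+189d+45d^2-d^3}{4320}H^3.
\]
As $d^2=1-6d$, these values are $-a_1H^2$ and $-a_0H^3$. In general $\av{|W-dH|}\le\al+s$, and so
\begin{equation}\label{eq:P}
P_1=-a_1H^2+O\big(M(\al+s)\big),\qquad P_0=-a_0H^3+O\big(M^2(\al+s)\big).
\end{equation}

\begin{lemma}\label{lem:lin}
There is an absolute constant $C_0$ such that, for all small enough $M$ and all $x\in\R$,
\begin{equation}\label{eq:lin}
\E B\Big(\frac{x-S}H\Big)\le\Psi(x)+CM^2(\bar x^2+M^2)-\frac{H^2}{8\pi^2}\ii{s\ge C_0M^2},
\end{equation}
where
\[
\Psi(x):=\Phi(x)+\vpi(x)\Big[\frac H2+\frac{\ka_3}6(1-x^2)+P_1x+P_0\Big].
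\]
If $(x-S)/H$ is integer-valued, then
\begin{equation}\label{eq:lattice}
\P(S\le x)=\Psi(x)+O\big(M^2(\bar x^2+M^2)\big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let $f(u):=\E e^{iuS}$ and $\Om:=2\pi/H\ge\pi/M$. Then
\[
\E B\Big(\frac{x-S}H\Big)=\frac12+\frac1\Om\int_0^\Om\Re\big[\psi(u/\Om)e^{-iux}f(u)\big]\,du=\frac12+N_1+N_2,
\]
where $N_1$ and $N_2$ correspond to $u\le\Om/2$ and $u>\Om/2$, respectively.

\emph{Step 1: bounds on $|f|$.}\quad
Let $g(y):=(1-\cos y)/y^2$. Since $|f(u)|^2=\prod_1^n\E\cos u(X_i-X_i')$,
\[
|f(u)|\le\exp\{-u^2\av{g(uD)}\}.
\]
The inequality $\sin a\ge a(1-a/\pi)$ on $[0,\pi]$ shows that $g(y)\ge\frac12(1-\frac y{2\pi})_+^2$ for $y\ge0$. For $0\le u\le\Om$, the mean $\av{(1-\frac{uD}{2\pi})_+}$ is at least $1-u/\Om$. It is also at least $\av{(1-D/H)_+}=s/(2H)$. Therefore, for $u$ and $\tau$ in $[0,\Om/2]$,
\begin{equation}\label{eq:f1}
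|f(u)|\le e^{-u^2/8},\qquad|f(\Om-\tau)|\le\exp\Big\{-\frac{\tau^2}{16}-\frac{\pi^2s^2}{16H^4}\Big\}.
\end{equation}

A sharper bound holds near $\Om$. Since $g(2\pi)=g'(2\pi)=0<g''(2\pi)$, the function $g$ is convex and decreasing on some interval $[y_1,2\pi]$. Its tangent at a point $y$ of this interval lies below $g$ on $[y_1,\infty)$. If $y$ is close enough to $2\pi$, the tangent also lies below $g$ on $[0,y_1]$, where $g$ is bounded away from $0$. Thus $\av{g(uD)}\ge g(uH)$ when $2\pi-uH$ is nonnegative and small. It follows that for $0\le\tau\le H^{-1/2}$
\begin{equation}\label{eq:f2}
|f(\Om-\tau)|\le\exp\Big\{-\frac{1-\cos\tau H}{H^2}\Big\}\le e^{-\tau^2/2}(1+CH^2\tau^4).
\end{equation}

\emph{Step 2: the term $N_2$.}\quad
For $0<v\le1/2$ one has $\Re\psi(1-v)=v$ and $\Im\psi(1-v)=O(v^2)$. So $|\psi(1-v)|\le v+Cv^3$, and
\[
N_2\le\Om^{-2}\int_0^{\Om/2}\tau(1+CH^2\tau^2)|f(\Om-\tau)|\,d\tau.
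\]
By \eqref{eq:f1} and \eqref{eq:f2}, the integral is at most $1+CH^2$. By \eqref{eq:f1}, it is at most $1/2$ if $s\ge C_0M^2$ and $C_0$ is large enough. Hence
\begin{equation}\label{eq:N2}
N_2\le\Om^{-2}+CM^4-\tfrac12\Om^{-2}\ii{s\ge C_0M^2}.
\end{equation}

\emph{Step 3: the term $N_1$.}\quad
With the Hermite polynomials $\He_j:=(-1)^j\vpi^{(j)}/\vpi$, let
\begin{multline*}
F_0:=\Phi-\vpi\Big[\frac{\ka_3}6\He_2+\frac{\ka_4}{24}\He_3+\frac{\ka_3^2}{72}\He_5\\
+\frac{\ka_5}{120}\He_4+\frac{\ka_3\ka_4}{144}\He_6+\frac{\ka_3^3}{1296}\He_8\Big]
\end{multline*}
be the Edgeworth approximation, and let $f_0$ be its Fourier--Stieltjes transform. For $0\le u\le M^{-1/3}$, the sixth derivative of $\ln\E e^{iuX_i}$ is $O(M^4\si_i^2)$, so that
\[
\ln f(u)=-\frac{u^2}2+\sum_{j=3}^5\frac{\ka_j(iu)^j}{j!}+O(M^4u^6),\qquad\ka_j=O(M^{j-2}).
\]
Exponentiating, and using \eqref{eq:f1} for larger $u$, we get $|f(u)-f_0(u)|\le CM^4ue^{-u^2/10}$ on $[0,\Om/2]$. In particular, on this interval
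\begin{equation}\label{eq:ReIm}
\begin{aligned}
\Re[e^{-iux}f(u)]&=e^{-u^2/2}+O\big((\bar x^2+M^2)e^{-u^2/12}\big),\\
\Im[e^{-iux}f(u)]&=O\big((\bar x+M)e^{-u^2/12}\big).
\end{aligned}
\end{equation}
Also, with a real $O$-term,
\[
\frac1\Om\psi\Big(\frac u\Om\Big)=\Big[\frac H{2\pi}+\frac i{\pi u}\Big(1-\frac{H^2u^2}{12}\Big)\Big]-\frac u{\Om^2}+i\,O(H^3u^2).
\]
In the integral containing the square bracket, replace $f$ by $f_0$ and extend the range to $(0,\infty)$; the error is $O(M^4)$. Apply Fourier inversion to that integral, and \eqref{eq:ReIm} to the other two. This gives
\[
\frac12+N_1=F_0(x)+\frac H2F_0'(x)+\frac{H^2}{12}F_0''(x)-\Om^{-2}+O\big(M^2(\bar x^2+M^2)\big).
\]

Give $H$ the weight $1$ and $\ka_j$ the weight $j-2$, and group the terms of $F_0+\frac H2F_0'+\frac{H^2}{12}F_0''-\Phi$ by weight. The terms of weight $1$ sum to $\vpi(x)[H/2+\ka_3(1-x^2)/6]$. Those of weight $2$ sum to $\vpi$ times an odd polynomial with derivative $P_1$ at $0$. Those of weight $3$ sum to $\vpi$ times an even polynomial with value $P_0$ at $0$. The rest are $O(M^4)$. Thus
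\begin{equation}\label{eq:N1}
\tfrac12+N_1=\Psi(x)-\Om^{-2}+O\big(M^2(\bar x^2+M^2)\big).
\end{equation}
Adding \eqref{eq:N2} and \eqref{eq:N1} proves \eqref{eq:lin}.

If $(x-S)/H$ is integer-valued, then the values of $e^{-iux}f(u)$ at $u=\Om-\tau$ and $u=\tau$ are complex conjugate. So \eqref{eq:ReIm} gives $N_2=\Om^{-2}+O(M^2(\bar x^2+M^2))$. Now \eqref{eq:lattice} follows from \eqref{eq:N1} and the equality case of \eqref{eq:B}.
\end{proof}

The next lemma takes the random normalization into account.

\begin{lemma}\label{lem:nonlin}
Fix $z_0\ge3$, and let $M$ be small enough depending on $z_0$. For $x\in\R$ and $|\zeta|\le z_0$, let
\[
\Pi:=\P\Big(S-\frac\zeta2\eta\le x+\frac{|\zeta|}2(\eta^2\wedge|\eta|)\Big)-\Phi(x).
\]
Then
\begin{equation}\label{eq:Pi1}
\Pi\le\vpi(x)\Big[\frac H2+\frac{\ka_3}6(1-x^2+3x\zeta)\Big]+CM^2.
\end{equation}
If also $M\le KL$, then
\begin{multline}\label{eq:Pi2}
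\Pi\le\Cl(x)L+\vpi(x)\Big[\frac{\ka_3}2x(\zeta-x)-a_1h^2L^2x-a_0h^3L^3\Big]\\
+C_KL^2(\bar x^2+\zeta^2+L^2).
\end{multline}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:nonlin}]
Write $w:=\bar x+|\zeta|+M$.

\emph{Step 1: the linear part.}\quad
Let $\xi_i:=X_i^2-\si_i^2-\ka_3X_i$ and $\xi:=\sum_1^n\xi_i=\eta-\ka_3S$. The difference of the values of $\xi_i$ at $X_i$ and at $X_i'$ is $(X_i-X_i')(X_i+X_i'-\ka_3)$. Also, $\av{|W-\ka_3|}\le2\av{|W-dH|}\le2(\al+s)$. Therefore
\begin{equation}\label{eq:xi}
\E S\xi=0,\qquad\sum_1^n\E X_i^2\xi_i=\E\xi^2=\av{(W-\ka_3)^2}\le CM(\al+s)\le CM^2.
\end{equation}
Put
\[
\theta:=\frac\zeta{2-\zeta\ka_3},\qquad\si^2:=1+\theta^2\E\xi^2,\qquad X_i^*:=\frac{X_i-\theta\xi_i}\si.
\]
The $X_i^*$'s are independent, zero-mean and bounded by $2M$, and their variances sum to $1$. A superscript $*$ will mark quantities computed for them. Then
\[
S-\zeta\eta/2=\mu S^*,\qquad\text{where}\quad\mu:=(1-\zeta\ka_3/2)\si\ge1/2.
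\]
We have $H^*=\si^{-3}\av{D|1-\theta(W-\ka_3)|^3}$ and $\ka_3^*=\si^{-3}\sum_1^n\E(X_i-\theta\xi_i)^3$. So, by \eqref{eq:xi},
\begin{equation}\label{eq:star1}
|H^*-H|+|\ka_3^*-\ka_3|\le C|\zeta|M(\al+s),\qquad H^*\ge H/2\ge L/4.
\end{equation}
The passage from $\av\cdot$ to $\av\cdot^*$ multiplies the weights by $1+O(M)$ and moves $D$ and $W$ by $O(M^2)$. In view of \eqref{eq:cum}, this gives
\begin{equation}\label{eq:star2}
s^*=s+O(M^2),\qquad P_1^*=P_1+O(M^3),\qquad P_0^*=P_0+O(M^4).
\end{equation}

\emph{Step 2: the nonlinear part.}\quad
The event in the definition of $\Pi$ is contained in $\{S^*\le x^*+R\}$, where $x^*:=x/\mu$ and
\[
R:=\begin{cases}8|\zeta|(\xi^2+M^2x^2)&\text{if }|x|\le1,\\ |\zeta|\eta^2&\text{if }|x|>1.\end{cases}
\]
This is clear if $|x|>1$ or $S-\zeta\eta/2\le x$. Otherwise, on that event $|S-x|\le|\zeta\eta|$. Hence $|\eta|\le|\xi|+M|x|+Mz_0|\eta|$, so that $\eta^2\le8(\xi^2+M^2x^2)$, and the inclusion follows. By \eqref{eq:xi} and the bound $\E\eta^2\le M^2$,
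\begin{equation}\label{eq:ER}
\E R\le CM^2w^2+CMw(\al+s).
\end{equation}

Divide the indices into two groups, each carrying at least $1/3$ of the variance of $S^*$. Then $R=r_0+(U_1+U_2)^2$, where $r_0\ge0$ is a constant and $U_j$ is a zero-mean function of the $j$th group. So $R\le R_1\vee R_2$, where $R_j:=r_0+4U_j^2$ and $\E R_j\le4\E R$. By \eqref{eq:B},
\[
\ii{S^*\le x^*+R}\le B\Big(\frac{x^*-S^*}{H^*}\Big)+\sum_{j=1}^2\int_0^{R_j}\Big|B'\Big(\frac{x^*+r-S^*}{H^*}\Big)\Big|\,\frac{dr}{H^*}.
\]
By the classical Berry--Esseen inequality and the bound $L^*\le2H^*$, the sum of the $X_i^*$'s over either group falls in any interval of length $H^*$ with probability at most $CH^*$. Hence, by \eqref{eq:B'}, the conditional expectation of $|B'(\cdots)|$ given the $j$th group is at most $CH^*$. Thus
\begin{equation}\label{eq:smooth}
\Pi+\Phi(x)\le\E B\Big(\frac{x^*-S^*}{H^*}\Big)+C\E R.
\end{equation}

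Now apply Lemma~\ref{lem:lin} to the $X_i^*$'s. Since $x^*=x(1+\zeta\ka_3/2+O(\zeta^2M^2))$, one has $\Phi(x^*)=\Phi(x)+\vpi(x)x\zeta\ka_3/2+O(\zeta^2M^2)$. Replacing $x^*$ by $x$ in the other terms of $\Psi^*(x^*)$ costs $O(M^2|\zeta|\bar x)$. So, \eqref{eq:P} and \eqref{eq:star1}--\eqref{eq:smooth} yield, for some $C_1$ depending only on $z_0$,
\begin{multline}\label{eq:Pi3}
\Pi\le\vpi(x)\Big[\frac H2+\frac{\ka_3}6(1-x^2+3x\zeta)-a_1H^2x-a_0H^3\Big]\\
+CM^2w^2+CMw(\al+s)-\frac{L^2}{128\pi^2}\ii{s\ge C_1M^2}.
\end{multline}
This implies \eqref{eq:Pi1}, because $w\le C$ and $\al+s\le CM$.

\emph{Step 3: absorption of $s$ and $\al$.}\quad
Let $M\le KL$. If $s<C_1M^2$, then $Mws\le C_1M^2w^2$. Otherwise, since $s\le2M$, one has $CMws\le L^2/(128\pi^2)+C_KL^2w^2$. So the second line of \eqref{eq:Pi3} is at most $C_KL^2w^2+CMw\al$. Next, with $k:=1+2x^2$,
\[
\vpi(x)\Big[\frac H2+\frac{\ka_3}6(1-x^2+3x\zeta)\Big]=\Cl(x)L+\vpi(x)\Big[\frac{\ka_3}2x(\zeta-x)-\frac{\Gamma_k}6\Big].
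\]
If $|x|>1$, then $w\ge1$, and \eqref{eq:Pi2} follows from $\Gamma_k\ge0$.

Let $|x|\le1$, so that $1\le k\le3$ and $\Gamma_k\le CM$. Use Lemma~\ref{lem:mom}, the relations $c_k=c_1+O(x^2)$ and $d_k=d+O(x^2)$, and the identity
\[
c_kL=\Gamma_k+(3+kd_k)H+k\av{W-d_kD}.
\]
They give $\al+|H-hL|\le C(\sqrt{M\Gamma_k}+Mx^2)$. Replacing $H$ by $hL$ in $a_1H^2x+a_0H^3$ costs at most $CMw|H-hL|$. Since
\[
CMw\big(\sqrt{M\Gamma_k}+Mx^2\big)\le\vpi(1)\Gamma_k/6+O(M^2w^2),
\]
inequality \eqref{eq:Pi2} holds in this case too.
\end{proof}

From now on the $X_i$'s need not be bounded.

\begin{lemma}\label{lem:trunc}
For any $M>0$, each $X_i$ is equal in distribution to $(1-I_i)Y_i+I_iZ_i$, where $I_i,Y_i,Z_i$ are independent, $I_i\in\{0,1\}$, $\E Y_i=\E Z_i=0$ and $|Y_i|\le M$. Moreover, with $\pi_i:=\E I_i$ and $\la_i:=\pi_i\E|Z_i|^3$,
\begin{equation}\label{eq:trunc}
q_i:=\pi_i\E Z_i^2\le3\la_i/M,\qquad\pi_i(1-\pi_i)\E Y_i^2\le3\la_i/M.
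\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Omit the index $i$. Let $v:=\E X^2\ii{|X|>M}$ and $m_\pm:=\E(\pm X)_+\ii{|X|\le M}$. By reflection we may assume that $m_-\ge m_+$. Choose $p\in[0,1]$ with $pm_-=m_--m_+$. Since $\E X=0$, we have $pm_-\le v/M$.

Let $I=1$ if $|X|>M$, and $I=0$ if $0\le X\le M$. If $-M\le X<0$, let $I=1$ with conditional probability $p$. Then $\E X(1-I)=0=\E XI$. Let $Y$ and $Z$ have the conditional laws of $X$ given $I=0$ and $I=1$; take the r.v.\ to be $0$ if the condition has probability $0$.

Now $\E X^2I\le v+Mpm_-\le2v$. Also, $\E I\le\P(|X|>M)+p$ and $\E X^2(1-I)\le M^2\wedge(2Mm_+)$, so that $\E I\cdot\E X^2(1-I)\le3v$. It remains to note that $v\le\E|X|^3I/M$.
\end{proof}

We may thus assume that $X_i=(1-I_i)Y_i+I_iZ_i$, with all the $3n$ r.v.'s independent. With $Y_i'$ an independent copy of $Y_i$, let
\begin{gather*}
\la:=\sum_1^n\la_i\le L,\qquad\J(z):=\sum_1^n\pi_i\E J(z,Z_i),\\
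\bar H:=\frac12\sum_1^n(1-\pi_i)\E|Y_i-Y_i'|^3,\qquad\bar\ka:=\sum_1^n(1-\pi_i)\E Y_i^3.
\end{gather*}
By homogeneity, \eqref{eq:Gamma} applies to each $Y_i$. So, for all real $k$,
\begin{equation}\label{eq:barGamma}
3\bar H+k\bar\ka\le c_k(L-\la).
\end{equation}

\begin{lemma}\label{lem:main}
For any $z_0\ge3$ and $\vp>0$ there are $K$ and $L_1>0$ such that, if $L\le L_1$, $M=KL$ and $|z|\le z_0$, then
\begin{equation}\label{eq:I}
\De(z)\le\vpi(z)\Big[\frac{\bar H}2+\frac{\bar\ka}6(1+2z^2)\Big]+\J(z)+\vp\la+C_KL^2
\end{equation}
and
\begin{multline}\label{eq:II}
\De(z)\le\Cl(z)(L-\la)+\J(z)+\vp\la\\
-\vpi(z)(a_1h^2L^2z+a_0h^3L^3)+C_KL^2(z^2+L^2).
\end{multline}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $K\ge12$, let $L$ be small depending on $K$ and $z_0$, and put $\om:=\la/M\le1/K$. Call a term \emph{negligible} if it is $O(\la/\sqrt K)+O_K(\la L^{1/3})$. The sum of the negligible terms below can be made at most $\vp\la/2$ by choosing first $K$ and then $L_1$. In particular, $L\om=\la/K$ is negligible.

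\emph{Step 1: conditioning.}\quad
Let
\begin{gather*}
A:=\sum_1^nI_iZ_i,\qquad Q:=\sum_1^nI_iZ_i^2,\\
b^2:=\sum_1^n(1-I_i)\E Y_i^2,\qquad\g:=\sum_1^n(1-I_i)\E|Y_i|^3.
\end{gather*}
Then $\E\g=L-\la$, and \eqref{eq:trunc} gives
\begin{equation}\label{eq:small}
\begin{gathered}
\E A^2=\E Q=1-\E b^2\le3\om,\qquad\E|b^2-1|\le9\om,\qquad\E|\g-L|\le7\la,\\
\Var b^2\le3M^2\om,\qquad\Var\g\le3M^4\om.
\end{gathered}
\end{equation}
The event $\G:=\{\frac12\le b^2\le2,\ |\g-\E\g|\le L/4\}$ is determined by the $I_i$'s. By the Chebyshev and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:bad}
\P(\G^c)\le C_KL\la,\qquad\E(\g;\G^c)\le C_KL^2\la.
\end{equation}

On $\G$, condition on all the $I_i$'s and $Z_i$'s. The r.v.'s $(1-I_i)Y_i/b$ are then independent, zero-mean and bounded by $M/b$, and their variances sum to $1$. Mark by $\circ$ the quantities computed for them; thus $L^\circ=\g/b^3\le CL$. Put
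\[
r:=\sqrt{1+Q/b^2},\qquad x:=zr-A/b,\qquad\zeta:=z/r.
\]
The event $T\le z$ implies $S\le zV$, that is, $S^\circ\le z\sqrt{r^2+\eta^\circ}-A/b$. Since $r\ge1$,
\[
0\le r+\frac{\eta^\circ}{2r}-\sqrt{r^2+\eta^\circ}=\frac{(\sqrt{r^2+\eta^\circ}-r)^2}{2r}\le\frac{(\eta^\circ)^2\wedge|\eta^\circ|}{2r}.
\]
Consequently, with $\Pi^\circ$ as in Lemma~\ref{lem:nonlin} for these $x$ and $\zeta$,
\begin{equation}\label{eq:cond}
\P(T\le z)\le\E(\Phi(x);\G)+\E(\Pi^\circ;\G)+\P(\G^c).
\end{equation}

\emph{Step 2: the large observations.}\quad
We show that, up to a negligible term,
\begin{equation}\label{eq:mix}
\E(\Phi(x);\G)\le\Phi(z)+\J(z).
\end{equation}
Fix a smooth $\chi\colon\R\to[0,1]$, equal to $1$ on $[\frac12,2]$ and to $0$ outside $[\frac14,4]$. For $a,v\in\R$ and $q\ge0$, let
\[
G(a,q,v):=\chi(v)\,\Phi\Big(\frac{z\sqrt{v+q}-a}{\sqrt v}\Big),
\]
understood as $0$ where $\chi(v)=0$. The left-hand side of \eqref{eq:mix} is at most $\E G(A,Q,b^2)$. The derivatives of $G$ of each fixed order are bounded. Direct differentiation shows that
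\begin{equation}\label{eq:heat}
G_q+\tfrac12G_{aa}-G_v=0\qquad\text{if }\tfrac12\le v\le2.
\end{equation}
For $\mathbf p=(a,q,v)$, define
\[
\mathcal R(\mathbf p,y):=G(a+y,q+y^2,v)-G(\mathbf p)-yG_a(\mathbf p)-y^2(G_q+\tfrac12G_{aa})(\mathbf p).
\]
Both $\mathcal R$ and its gradient in $\mathbf p$ are $O(|y|^3)$. This follows from Taylor's formula if $|y|\le1$, and is trivial otherwise. At $\mathbf p_0:=(0,0,1)$ one has $G(\mathbf p_0)=\Phi(z)$ and $\mathcal R(\mathbf p_0,y)=J(z,y)$.

Let $\de_i:=(1-I_i)\E Y_i^2-\si_i^2$, so that $\E\de_i=-q_i$. Let $\mathbf u_i:=(I_iZ_i,I_iZ_i^2,\de_i)$ and $\mathbf p_i:=\mathbf p_{i-1}+\mathbf u_i$. Then $\mathbf p_n=(A,Q,b^2)$. For a fixed $\mathbf p$, with $\mathbf p':=\mathbf p-(0,0,\si_i^2)$,
\begin{align*}
\E G(\mathbf p+\mathbf u_i)
&=\E G\big(\mathbf p+(0,0,\de_i)\big)+q_i(G_q+\tfrac12G_{aa})(\mathbf p')+\pi_i\E\mathcal R(\mathbf p',Z_i)\\
&=G(\mathbf p)+q_i(G_q+\tfrac12G_{aa}-G_v)(\mathbf p)+\pi_i\E J(z,Z_i)\\
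&\qquad+O\big(\E\de_i^2+\si_i^2(q_i+\la_i)+\la_i|\mathbf p-\mathbf p_0|\big).
\end{align*}
Substitute $\mathbf p=\mathbf p_{i-1}$, take expectations, and sum over $i$.

As in \eqref{eq:small}, $\E|\mathbf p_{i-1}-\mathbf p_0|\le C\sqrt\om$, and the third coordinate of $\mathbf p_{i-1}$ lies outside $[\frac12,2]$ with probability at most $CM^2\om$. So, by \eqref{eq:heat}, the terms containing $G_q+\frac12G_{aa}-G_v$ sum to $O(M^2\om^2)=O(\la^2)$. The terms $\la_i|\mathbf p-\mathbf p_0|$ contribute $O(\la/\sqrt K)$. Finally,
\[
\E\de_i^2\le q_i^2+3M\la_i,\qquad\si_i^2\le(M^2+q_i)\wedge L^{2/3},\qquad q_i^2\le\la_i^{4/3}\le\la_iL^{1/3},
\]
so the remaining errors sum to $O_K(\la L^{1/3})$. This proves \eqref{eq:mix}.

\emph{Step 3: averaging the conditional bounds.}\quad
On $\G$ one has $x=z-A/b+O(Q)$ and $\zeta=z+O(Q)$. Also, $A$ has conditional mean $0$ given the $I_i$'s. Let $g$ be a function on $\R\times[-z_0,z_0]$ which is $O(1)$ together with its first and second derivatives. Let $N$ be a function of the $I_i$'s with $|N|\le CL$ on $\G$. Then Taylor's formula and \eqref{eq:small} give
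\begin{equation}\label{eq:avg}
\E\big(Ng(x,\zeta);\G\big)=g(z,z)\E(N;\G)+O(L\om).
\end{equation}
We use this with $N$ equal to $L^\circ$, $H^\circ$, $\ka_3^\circ$, $(L^\circ)^2$ and $(L^\circ)^3$. Up to negligible terms, the values of $\E(N;\G)$ are, respectively,
\[
L-\la,\qquad\bar H,\qquad\bar\ka,\qquad L^2,\qquad L^3.
\]
Indeed, in the first three cases $b^3N$ is a linear combination of the $1-I_i$'s, is bounded in modulus by $2\g$, and has the stated expectation; so \eqref{eq:small} and \eqref{eq:bad} apply. In the last two cases, use \eqref{eq:bad} and $\E(|L^\circ-L|;\G)\le C\la$.

Now \eqref{eq:cond}, \eqref{eq:mix}, \eqref{eq:avg} and \eqref{eq:Pi1} yield \eqref{eq:I}, even with $\vp/2$ in place of $\vp$. If $\la>L/2$, then $L^2\le2L\la$, and \eqref{eq:II} follows from this and \eqref{eq:barGamma} for small $L_1$.

If $\la\le L/2$, then on $\G$ one has $\g\ge L/4$ and hence $M/b\le8KL^\circ$. So \eqref{eq:Pi2} can be used in place of \eqref{eq:Pi1}. On $\G$ we have $\bar x^2+\zeta^2\le C(z^2+A^2+Q)$. The last term of \eqref{eq:Pi2} therefore contributes at most $C_KL^2(z^2+L^2+\om)$, and $C_KL^2\om$ is negligible. This gives \eqref{eq:II}.
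\end{proof}

\begin{lemma}\label{lem:J}
Let $z\in\R$ and $k:=1+2z^2$. Then $\J(z)\le\Co(z)\la$,
\begin{equation}\label{eq:Cbounds}
\Cl(z)\le\CE e^{-z^2/6},\qquad
\Co(z)\le\frac{\vpi(z)}6\times\begin{cases}k+1&\text{if }z\le0,\\1.15k&\text{if }z>0.\end{cases}
\end{equation}
If $|z|\le3$, then for all real $y$
\begin{equation}\label{eq:Jeven}
|J(z,y)+J(z,-y)|\le1.9\,\vpi(z)|y|^3.
\end{equation}
\end{lemma}

Since $c_k>k+3$, it follows from \eqref{eq:Cbounds} that
\begin{equation}\label{eq:gaps}
\begin{gathered}
\Co<0.2\ \text{ on }\R,\qquad\Cl-\Co\ge0.08\ \text{ on }[-1,1],\\
\Cl-\Co\ge\vpi/40\ \text{ on }(-\infty,3].
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:J}]
The bound on $\Cl$ holds because $c_k\le c_1+2z^2\le c_1e^{z^2/3}$.

Let $r:=\sqrt{1+y^2}$ and $\rho(w):=we^{(1-w^2)/2}\le1$. Since $(zr-y)^2-(r-zy)^2=z^2-1$,
\[
\frac{\partial J}{\partial y}(z,y)=\vpi(z)\Big[1-\frac{\rho(r-zy)}r\Big]\ge0.
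\]
As $J(z,0)=0$, this shows that $J(z,y)\le\Co(z)|y|^3$ for all real $y$. Hence $\J(z)\le\Co(z)\la$.

One has $\rho(1)=1$, $\rho'(1)=0$ and $\rho''(w)=(w^3-3w)e^{(1-w^2)/2}$. So $\rho''\ge-2$ on $[1,\infty)$. Also $\rho''\ge-2.3$ on $\R$, the minimum being at $w=(3-\sqrt6)^{1/2}$.

Let $y>0$. If $z\le0$, then $r-zy\ge1$, and the Cauchy--Schwarz inequality gives $(r-1-zy)^2\le r(r-1+z^2y^2)$. Therefore
\[
1-\frac{\rho(r-zy)}r\le2(r-1)+z^2y^2\le(1+z^2)y^2.
\]
If $z>0$, then $(r-1-zy)^2\le(r-1)^2+z^2y^2$, and so
\[
1-\frac{\rho(r-zy)}r\le1.15(r-1+z^2y^2)\le1.15(\tfrac12+z^2)y^2.
\]
Integration in $y$ proves the bound on $\Co$.

For $u\ge0$, the inequality $\sinh v\le ve^{v^2/6}$, $v\ge0$, gives
\[
0\le\rho(1+u)-\rho(1-u)=2e^{-u^2/2}\int_0^uv\sinh v\,dv\le\tfrac23u^3e^{-u^2/3}\le\tfrac12u^2.
\]
The range of $\rho'$ is the interval $[-2/e,\sqrt e\,]$, whose length is less than $2.4$. So, for $|z|\le3$,
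\[
|\rho(r+zy)-\rho(r-zy)|\le\tfrac12z^2y^2+2.4(r-1)\le5.7y^2.
\]
The derivative of $J(z,y)+J(z,-y)$ in $y$ is $\vpi(z)[\rho(r+zy)-\rho(r-zy)]/r$, and \eqref{eq:Jeven} follows.
\end{proof}

Before proving the theorems, we record how to pass from $T$ to $t$. Let $y:=z$ if $U=T$, and $y:=z/\sqrt{1+(z^2-1)/n}$ if $U=t$. Then $\{U\le z\}=\{T\le y\}$. By \cite[Proposition~1.4]{pin11} and \cite{pin15}, both $\Phi(y)-\Phi(z)$ and $F_{n-1}(z)-\Phi(z)$ are $O(1/n)$ uniformly in $z$. So
\begin{equation}\label{eq:t1}
\P(U\le z)-F(z)=\De(y)+O(1/n)=\De(y)+O(L^2).
\end{equation}
If $U=t$ and $|y|\le1$, then $z=y-y(1-y^2)/(2n)+O(n^{-2})$. On bounded sets, Student's density is $\vpi(z)[1+(z^4-2z^2-1)/(4n)+O(n^{-2})]$. Hence, for $|y|\le1$,
\begin{equation}\label{eq:t2}
\P(U\le z)-F(z)=\De(y)+\vartheta\vpi(0)y/n+O\big(L^2(y^2+L^2)\big),
\end{equation}
where $\vartheta=0,\frac12,\frac34$ for the pairs $(T,\Phi)$, $(t,\Phi)$, $(t,F_{n-1})$, respectively.

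Note also that $F(z)-\P(U\le z)\le\P(-U\le-z)-F(-z)$, and $-U$ is the statistic of the $-X_i$'s. Thus, in \eqref{eq:nonIID}, \eqref{eq:IID} and \eqref{eq:one} it is enough to bound $\P(U\le z)-F(z)$ from above. In proving the upper bounds we may also assume that $L$ is less than a small absolute constant.

\begin{proof}[Proof of Theorem~\ref{th:nonIID}]
Jing, Shao and Wang \cite[Theorem~2.3]{JSW} proved that
\[
\Big|\frac{\P(T\ge y)}{1-\Phi(y)}-1\Big|\le C(1+y)^3L\qquad\text{for }0\le y\le L^{-1/3},
\]
with an absolute $C$. Apply this to $T$ and $-T$, and use monotonicity for $|y|\ge L^{-1/3}$. We obtain an absolute $z_0\ge3$ such that $\De(y)\le L/10$ for $|y|\ge z_0$ and small $L$. Apply Lemma~\ref{lem:main} with this $z_0$ and $\vp=0.01$.

\emph{Case 1: $|y|>1$.}\quad
By the choice of $z_0$, \eqref{eq:II}, Lemma~\ref{lem:J} and \eqref{eq:t1},
\[
\P(U\le z)-F(z)\le\CE e^{-1/6}L+CL^2\le\CE L.
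\]

\emph{Case 2: $|y|\le1$.}\quad
Let $\nu:=\vartheta/(nh^2L^2)$, so that $0\le\nu<0.2$. By \eqref{eq:II}, \eqref{eq:gaps} and \eqref{eq:t2},
\begin{multline}\label{eq:center}
\P(U\le z)-F(z)\le\Cl(y)L-0.07\la\\
-\vpi(0)\big[(a_1-\nu)h^2L^2y+a_0h^3L^3\big]+CL^2(y^2+L^2).
\end{multline}
By \eqref{eq:Cbounds}, $\Cl(y)\le\CE-y^2/20$. So the right-hand side of \eqref{eq:center} is at most $\CE L$ if $|y|\ge C_2L$, where $C_2$ is a large absolute constant.

For $|y|<C_2L$, use the expansion $\Cl(y)=\CE-\vpi(0)a_2hy^2+O(y^4)$ and maximize the resulting quadratic polynomial in $y$. This gives
\begin{equation}\label{eq:cubic}
\P(U\le z)-F(z)\le\CE L+\vpi(0)h^3\Big[\frac{(a_1-\nu)^2}{4a_2}-a_0\Big]L^3+CL^4.
\end{equation}
Since $|a_1-\nu|\le a_1$, inequality \eqref{eq:nonIID} is proved.

\emph{Sharpness.}\quad
Let $X_i=(\epsilon_i-p)/\sqrt{np(1-p)}$, where the $\epsilon_i$'s are independent Bernoulli r.v.'s with parameter $p$. Then
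\[
D\equiv H=\frac1{\sqrt{np(1-p)}},\qquad W\equiv\ka_3=(1-2p)H,\qquad L=\frac{1+(1-2p)^2}2H,
\]
and one can take $M=H$. Also, $V^2=1+\ka_3S$, so that $T=S/\sqrt{1+\ka_3S}$ is an increasing function of $S$.

Let $H\to0$, let $x=O(1)$ be an atom of $S$, and let $y:=x/\sqrt{1+\ka_3x}$. Then $\P(T\le y)=\P(S\le x)$ and $\Phi(x)-\Phi(y)=\vpi(x)\ka_3x^2/2+O(H^2x^2)$. So, by \eqref{eq:lattice},
\begin{equation}\label{eq:binom}
\De(y)=\vpi(x)\Big[\frac H2+\frac{\ka_3}6(1+2x^2)+P_1x+P_0\Big]+O\big(H^2(x^2+H^2)\big).
\end{equation}

Take $p=(1-d)/2$. Then $H=hL$, $P_1=-a_1H^2$ and $P_0=-a_0H^3$. The atoms of $S$ are the points $x=jH$ with $j+np\in\{0,\dots,n\}$. For bounded $j$, \eqref{eq:binom} becomes
\[
\De(y)=\CE L-\vpi(0)h^3(a_2j^2+a_1j+a_0)L^3+O(L^4).
\]
As $p$ is irrational, one can have $j\to-a_1/(2a_2)$ along a sequence $n\to\infty$. Then $\De(y)=\CE L+C_*L^3+o(L^3)$.

For $U=t$, append to each of these families so many zero r.v.'s that the term $O(1/n)$ in \eqref{eq:t1} is $o(L^3)$. This changes neither $T$ nor $L$.
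\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:IID}]
We keep the setting of the preceding proof, now with $\vartheta\ge1/2$ and $L\sqrt n=\E|X|^3$. Only Case~2 requires attention.

If $\E|X|^3\le2$, then $\nu\ge1/(8h^2)>0.03$. So $|a_1-\nu|<0.16$, and the square bracket in \eqref{eq:cubic} is less than $-0.008$. This gives \eqref{eq:IID} for small $L$.

Let now $\E|X|^3>2$. Write $1-\pi_i=(1-\pi_i)^2+\pi_i(1-\pi_i)$ in the definition of $\bar H$. Use \eqref{eq:trunc} and then the inequality $|a-a'|^3\le(a-a')^2(|a|+|a'|)$. We get
\[
\bar H\le\frac12\sum_1^n\E|X_i-X_i'|^3+6\la\le L+\frac1{\sqrt n}+6\la\le\frac32L+6\la.
\]
Also, $\bar\ka\le L$ and $(5.5+2y^2)\vpi(y)\le5.5\,\vpi(0)$. So \eqref{eq:I} and \eqref{eq:t1} yield
\[
\P(t\le z)-F(z)\le0.37L+1.5\la+CL^2.
\]
If $\la\le L/50$, this is less than $\CE L$ for small $L$. If $\la>L/50$, the same conclusion follows from \eqref{eq:center}, because of the term $-0.07\la$.

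The constant $\CE$ is the best possible by \eqref{eq:t1} and the Bernoulli example with $p=(1-d)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:level}]
If $|z|\le3$, then $|y|\le3$ and $y=z+O(1/n)$. By \eqref{eq:t1}, it therefore suffices to prove \eqref{eq:one} and \eqref{eq:two} for the pair $(T,\Phi)$. Apply Lemma~\ref{lem:main} with $z_0=3$ and $\vp=\vpi(3)/40$. Then \eqref{eq:one} follows from \eqref{eq:II} and \eqref{eq:gaps}.

Let $\tilde\De$ be the function $\De$ for the $-X_i$'s. For $z>0$,
\[
-\De(-z)-\tilde\De(-z)\le\P(|T|\le z)-(2\Phi(z)-1)=\De(z)+\tilde\De(z).
\]
Apply \eqref{eq:I} to the $X_i$'s, and also to the $-X_i$'s with the decomposition $(I_i,-Y_i,-Z_i)$. The terms with $\bar\ka$ cancel in the sum. By \eqref{eq:Jeven}, and \eqref{eq:barGamma} with $k=0$,
\[
\De(\pm z)+\tilde\De(\pm z)\le2\vpi(z)(L-\la)+1.9\,\vpi(z)\la+2\vp\la+CL^2\le2\vpi(z)L+CL^2.
\]
This proves \eqref{eq:two}. Inequality \eqref{eq:II}, with arbitrary $z_0$ and $\vp$, shows that the limit in \eqref{eq:allz} is at most $\Cl(z)\vee\Co(z)$.

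\emph{Sharpness of $\Cl$.}\quad
Fix $z\in\R$, and let $k:=1+2z^2$ and $p_0:=(1-d_k)/2$. In the Bernoulli example, for $p$ near $p_0$, let $x=x(p)$ solve $x/\sqrt{1+\ka_3x}=y$. Then $x$ is continuous in $p$, and $x=z+O(n^{-1/2})$. As $p$ runs through $[p_0,p_0+n^{-1/4}]$, the quantity $np+x/H$ increases by more than $1$ if $n$ is large. So there are $p_n\to p_0$ for which $x$ is an atom of $S$. Since $\Gamma_k=0$ when $p=p_0$, \eqref{eq:binom} gives $\De(y)=\Cl(z)L+o(L)$.

\emph{Sharpness of $2\vpi$.}\quad
Take $p=1/2$ and even $n$, so that $T=S$ and $H=2L=2/\sqrt n$. For $z>0$, the sequence $y/H$ tends to $\infty$ with increments tending to $0$. So its fractional part tends to $0$ along a subsequence. Along that subsequence, \eqref{eq:binom} at the largest atom not exceeding $y$ gives
\[
\P(|T|\le y)-(2\Phi(y)-1)=2\De(y)=2\vpi(z)L+o(L).
\]

\emph{Sharpness of $\Co$.}\quad
Here we do not normalize $\be_2$. Fix $a>0$. Let $X_1$ take the values $a$ and $-pa/(1-p)$ with probabilities $p$ and $1-p$. Let the other $X_i$'s take the values $\pm1/\sqrt{n-1}$ with equal probabilities. As $n\to\infty$, the central limit theorem gives $\De(z)\to\E J(z,X_1)$, while $L\to\E|X_1|^3/(1+\E X_1^2)^{3/2}$. As $p\downarrow0$, these limits are $pJ(z,a)+o(p)$ and $pa^3+o(p)$. Since $a$ is arbitrary, \eqref{eq:allz} follows.

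Finally, $\Co(z)<\Cl(z)$ for $z\le3$ by \eqref{eq:gaps}. As $z\to\infty$,
\[
\Co(z)\ge z^3J(z,1/z)\sim(2-\sqrt e\,)z^2\vpi(z),\qquad\Cl(z)\sim\tfrac13z^2\vpi(z).
\]
Since $2-\sqrt e>1/3$, the last assertion of the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG} V.~Bentkus, M.~Bloznelis, and F.~G\"otze. A Berry--Ess\'een bound for Student's statistic in the non-i.i.d.\ case. \emph{J. Theoret. Probab.}, 9:765--796, 1996.

\bibitem{BG} V.~Bentkus and F.~G\"otze. The Berry--Esseen bound for Student's statistic. \emph{Ann. Probab.}, 24:491--503, 1996.

\bibitem{BP} M.~Bloznelis and H.~Putter. Second-order and bootstrap approximation to Student's $t$-statistic. \emph{Theory Probab. Appl.}, 47:300--307, 2003.

\bibitem{chist} G.~P. Chistyakov. A new asymptotic expansion and asymptotically best constants in Lyapunov's theorem. I, II, III. \emph{Theory Probab. Appl.}, 46:226--242 and 516--522, 2002; 47:395--414, 2003.

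\bibitem{esseen} C.-G. Esseen. A moment inequality with an application to the central limit theorem. \emph{Skand. Aktuarietidskr.}, 39:160--170, 1956.

\bibitem{hall} P.~Hall. Edgeworth expansion for Student's $t$ statistic under minimal moment conditions. \emph{Ann. Probab.}, 15:920--931, 1987.

\bibitem{HW} P.~Hall and Q.~Wang. Exact convergence rate and leading term in central limit theorem for Student's $t$ statistic. \emph{Ann. Probab.}, 32:1419--1437, 2004.

\bibitem{HC} H.~He and G.~Cheng. The Berry--Esseen constant conjecture is eventually true. arXiv:2609.06358, 2026.

\bibitem{JSW} B.-Y. Jing, Q.-M. Shao, and Q.~Wang. Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.}, 31:2167--2215, 2003.

\bibitem{nagaev} S.~V. Nagaev. The Berry--Esseen bound for self-normalized sums. \emph{Siberian Adv. Math.}, 12:79--125, 2002.

\bibitem{novak05} S.~Y. Novak. On self-normalized sums and Student's statistic. \emph{Theory Probab. Appl.}, 49:336--344, 2005.

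\bibitem{novak20} S.~Y. Novak. On the T-test. arXiv:2012.14530.

\bibitem{pin11} I.~Pinelis. On the Berry--Esseen bound for the Student statistic. arXiv:1101.3286, 2011.

\bibitem{pin15} I.~Pinelis. Exact bounds on the closeness between the Student and standard normal distributions. \emph{ESAIM Probab. Stat.}, 19:24--27, 2015.

\bibitem{prawitz72} H.~Prawitz. Limits for a distribution, if the characteristic function is given in a finite domain. \emph{Skand. Aktuarietidskr.}, pages 138--154, 1972.

\bibitem{prawitz75} H.~Prawitz. On the remainder in the central limit theorem. I. \emph{Scand. Actuar. J.}, pages 145--156, 1975.

\bibitem{schulz} J.~Schulz. \emph{The optimal Berry--Esseen constant in the binomial case}. PhD thesis, Universit\"at Trier, 2016.

\bibitem{shao} Q.-M. Shao. An explicit Berry--Esseen bound for Student's $t$-statistic via Stein's method. In \emph{Stein's Method and Applications}, pages 143--155. Singapore Univ. Press, 2005.

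\bibitem{shev} I.~Shevtsova. Moment-type estimates with asymptotically optimal structure for the accuracy of the normal approximation. \emph{Ann. Math. Inform.}, 39:241--307, 2012.

\bibitem{vaaler} J.~D. Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc. (N.S.)}, 12:183--216, 1985.

\end{thebibliography}

\end{document}
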